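\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\bB}{\mathbf B}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cs}{C$^*$-algebra}
\newcommand{\sh}{$^*$-ho\-mo\-mor\-phism}

\begin{document}

\title{Approximate divisibility of $\cZ$-stable \Cs s of real rank zero, with and without nuclearity}
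\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Toms and Winter asked if approximate divisibility and $\cZ$-stability are equivalent for simple unital nuclear \Cs s of real rank zero. We prove that they are whenever all tracial states are quasidiagonal, without assuming the Universal Coefficient Theorem. This follows from an elementary proof that every infinite-dimensional, simple, separable, unital, nuclear, tracially AF algebra is approximately divisible.

For exact \Cs s the answer is negative, both among tracially AF algebras and among purely infinite simple algebras. We also show that an exact purely infinite simple \Cs{} can absorb a UHF-algebra without absorbing $\cO_\infty$. The examples come from a retraction of the central sequence algebra of a tensor product onto that of one of the factors.
\end{abstract}

\section{Introduction}

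This paper is about three questions on a simple, separable, unital, infinite-dimensional \Cs{} $A$ of real rank zero. As usual, $A$ is called $\cZ$-stable if $A\cong A\otimes\cZ$, where $\cZ$ is the Jiang--Su algebra \cite{JS}.

\begin{question}[Toms and Winter, {\cite[Section 3]{TW2}}]\label{q1}
Suppose that $A$ is nuclear. Is $\cZ$-stability of $A$ equivalent to approximate divisibility?
\end{question}

\begin{question}\label{q2}
Are the two properties equivalent when $A$ is only assumed to be exact?
\end{question}

\begin{question}\label{q3}
Suppose that $A$ is exact, purely infinite and $\cZ$-stable. Is $A$ isomorphic to $A\otimes\cO_\infty$?
\end{question}

\noindent Approximate divisibility was introduced by Blackadar, Kumjian and R\o rdam \cite{BKR}. It asks for an approximately central sequence of unital \sh s $M_2\oplus M_3\to A$. Toms and Winter proved in \cite{TW2} that it implies $\cZ$-stability. The converse fails for $\cZ$ itself, which has no non-trivial projections, and real rank zero is imposed to remove this obstruction. An affirmative answer to Question~\ref{q3} would give an affirmative answer to Question~\ref{q2} for purely infinite algebras. It would also extend, for simple algebras, R\o rdam's theorem that separable nuclear traceless $\cZ$-stable \Cs s absorb $\cO_\infty$ (\cite[Theorem 5.2]{R2}).

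The purely infinite case of Question~\ref{q1} is covered by Kirchberg's $\cO_\infty$-absorption theorem \cite{KP}. In the finite case the answer is known to be affirmative when $A$ satisfies the Universal Coefficient Theorem (UCT). Indeed, if such an algebra is $\cZ$-stable, then by \cite{TWW,CETWW,W1} and Lin's classification theorem \cite{Lin2} it is an AH-algebra of bounded dimension, and Elliott, Gong and Li proved that simple algebras of that kind are approximately divisible \cite{EGL}. Without the UCT, Matui and Sato showed that nuclear tracially AF algebras have the weaker property of being $\cZ$-stable \cite{MS}.

We shall prove in Section~\ref{sec:TAF} that nuclear tracially AF algebras are in fact approximately divisible. The proof uses neither classification nor $KK$-theory. It follows that Question~\ref{q1} has an affirmative answer whenever all tracial states on $A$ are quasidiagonal. This hypothesis follows from the UCT \cite{TWW}, and to our knowledge no nuclear \Cs{} is known to violate it. We have not been able to remove it, so our answer to Question~\ref{q1} is not complete. In Section~\ref{sec:crit} the remaining case is reduced to the existence of a single suitable projection in the central sequence algebra.

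Outside the nuclear class, Dykema and R\o rdam found purely infinite simple \Cs s that are not approximately divisible \cite{DR}. Niu and Wang, with an appendix by Eckhardt, found exact tracially AF algebras that are not $\cZ$-stable \cite{NW}. Both arguments descend from Murray and von Neumann's proof that the free group factors lack property $\Gamma$ \cite{MvN}; see also \cite{GJS,KR}. The obstruction they use excludes $\cZ$-stability as well (for the first, see \cite{AGJP}), and so it does not separate the two properties.

In Section~\ref{sec:gap} we put this obstruction in a form that survives tensoring with an arbitrary unital \Cs. We use it in Section~\ref{sec:ex} to answer Questions~\ref{q2} and \ref{q3} in the negative. One of the examples is tracially AF. Thus nuclearity cannot be weakened to exactness in the theorem of Section~\ref{sec:TAF}, even if $\cZ$-stability is added to the hypotheses.

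\section{Approximate divisibility and central projections}\label{sec:crit}

Fix a free ultrafilter $\omega$ on the natural numbers. For a unital \Cs{} $A$, let $A_\omega$ be its ultrapower and put $F(A)=A_\omega\cap A'$. The monoid of Murray--von Neumann classes of projections in matrix algebras over $A$ is denoted by $V(A)$, and it carries the algebraic order. The symbol $\otimes$ denotes the minimal tensor product.

\begin{definition}
A separable unital \Cs{} $A$ is \emph{approximately divisible} if there is a unital \sh{} $M_2\oplus M_3\to F(A)$.
\end{definition}

\noindent This agrees with the definitions in \cite{BKR} and \cite{TW2}. We shall use three standard facts about a separable unital \Cs{} $A$.

\begin{itemize}
\item[(F1)] A \sh{} from a finite-dimensional \Cs{} into $A_\omega$ lifts to a sequence of \sh s into $A$. Consequently, $A$ is approximately divisible provided that for each finite set $\cF$ of unitaries in $A$ and each $\ep>0$ there is a unital \sh{} $\mu\colon M_2\oplus M_3\to A_\omega$ with $\|[\mu(x),u]\|\le\ep\|x\|$ for all $x$ and all $u\in\cF$.
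\item[(F2)] If two separable unital \Cs s admit unital \sh s into $F(A)$, then so does their maximal tensor product (\cite[Corollary 1.13]{Kir}).
\item[(F3)] If $\cD$ is strongly self-absorbing, for example $\cZ$ or $\cO_\infty$, then $A\cong A\otimes\cD$ if and only if there is a unital \sh{} $\cD\to F(A)$ (\cite[Theorem 2.2]{TW1} and \cite{W2}; see also \cite{Kir}).
\end{itemize}

\noindent The theorem below says what must be added to $\cZ$-stability to obtain approximate divisibility. It requires neither simplicity, nuclearity, nor real rank zero. The lemma that precedes it is a $K$-theoretic form of a classical observation: the number of heads in many tosses of a biased coin is nearly equidistributed modulo a fixed integer.

\begin{lemma}\label{lm:coin}
Let $D$ be a unital \Cs{} containing a projection $e$ such that $e$ and $1-e$ are both full. Then some maximal tensor power $E$ of $D$ contains a full projection $g$ such that $1/3<f([g])<1/2$ for every additive map $f\colon V(E)\to[0,\infty)$ with $f([1])=1$.
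\end{lemma}

\begin{proof}
Put $e_0=1-e$ and $e_1=e$. Choose $m\ge3$ with $[1]\le m[e_i]$ for $i=0,1$. In $K_0(D)\otimes\C$ put
$$y_i=\frac{m[e_i]-[1]}{m-2},\qquad i=0,1.$$
These are positive multiples of classes of projections. With $\delta=1/m$ we have
$$y_0+y_1=[1],\qquad [e_0]=(1-\delta)y_0+\delta y_1,\qquad [e_1]=\delta y_0+(1-\delta)y_1.$$
Let $c<1$ be the maximum of $|1-\delta+\delta\zeta|=|\delta+(1-\delta)\zeta|$ over the fifth roots of unity $\zeta\ne1$. Choose $n$ with $2c^n<1/15$, and let $E$ be the $n$th maximal tensor power of $D$. For $0\le j\le4$, let $g_j$ be the sum of the projections $e_{i_1}\otimes\cdots\otimes e_{i_n}$ with $i_1+\cdots+i_n\equiv j$ modulo $5$. Put $g=g_0+g_1$. This projection is full, because it majorises $e_0\otimes\cdots\otimes e_0$.

Let $f$ be as in the statement. The formula $\tilde f([p_1],\dots,[p_n])=f([p_1\otimes\cdots\otimes p_n])$ defines an $n$-linear form on $K_0(D)\otimes\C$. The numbers $\tilde f(y_{i_1},\dots,y_{i_n})$ are non-negative and have sum $1$. For a fifth root of unity $\zeta\neq1$ put
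$$z=[e_0]+\zeta[e_1]=(1-\delta+\delta\zeta)y_0+(\delta+(1-\delta)\zeta)y_1.$$
Expanding $\tilde f(z,\dots,z)$ in the two corresponding ways gives
$$\Big|\sum_{j=0}^4\zeta^jf([g_j])\Big|=|\tilde f(z,\dots,z)|\le c^n.$$
Fourier inversion yields $|f([g_j])-1/5|\le c^n$ for each $j$. Hence $|f([g])-2/5|<1/15$.
\end{proof}

\begin{theorem}\label{thm:crit}
The following two conditions are equivalent for a separable unital \Cs{} $A$.
\begin{enumerate}
\item $A$ is approximately divisible.
\item $A$ is $\cZ$-stable, and there is a projection $e\in F(A)$ such that $e$ and $1-e$ are both full in $F(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). The algebra $A$ is $\cZ$-stable by \cite[Theorem 2.3]{TW2}, and $M_2\oplus M_3$ contains a full projection with full complement.

(ii) $\Rightarrow$ (i). Choose a separable unital sub-\Cs{} $D$ of $F(A)$ that contains $e$ and in which $e$ and $1-e$ are full. Let $E$ and $g$ be as in Lemma~\ref{lm:coin}. By (F2) and (F3) there is a unital \sh{} $E\otimes\cZ\to F(A)$.

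The monoid $M=V(E\otimes\cZ)$ is almost unperforated by \cite[Section 4]{R2}. It therefore has the following comparison property (\cite[Proposition 3.2]{R2}; see also \cite[Proposition 2.1]{OPR}). If $x,y\in M$, if $y$ is an order unit, and if $f(x)<f(y)$ for all additive $f\colon M\to[0,\infty)$ with $f([1])=1$, then $x\le y$. This includes the case in which no such $f$ exists.

It follows first that $2[g]\le[1]$, say $[1]=2[g]+b$. Then $f(b)<1/3<f([g])$ for all $f$, and $[g]$ is an order unit, so $[g]=a+b$ for some $a\in M$. Thus $[1]=2a+3b$. This equation gives a unital \sh{} $M_2\oplus M_3\to E\otimes\cZ$.
\end{proof}

\section{Nuclear tracially AF algebras}\label{sec:TAF}

The aim of this section is the theorem below.

\begin{theorem}\label{thm:TAF}
Every infinite-dimensional, simple, separable, unital, nuclear, tracially AF algebra is approximately divisible.
\end{theorem}

\noindent Recall from \cite{Lin1} that a simple unital \Cs{} $A$ is \emph{tracially AF} if for each finite set $\cF\subseteq A$, each $\ep>0$, and each non-zero $a\in A_+$ there is a non-zero finite-dimensional sub-\Cs{} $B\subseteq A$, with unit $p$, such that
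$$\|[p,x]\|<\ep,\qquad \mathrm{dist}(pxp,B)<\ep,\qquad x\in\cF,$$
and such that $1-p$ is equivalent to a projection in $\overline{aAa}$. Such an algebra has real rank zero and stable rank one \cite{Lin1}.

The idea of the proof is as follows. A finite set in $A$ splits approximately into a large finite-dimensional part and a small remainder. The first part is easy to divide, and we make no attempt to divide the second. Instead we find two more copies of the remainder inside the first part. The three copies commute with a copy of $M_3$. Removing the two new copies leaves two copies of a complementary piece, and these commute with a copy of $M_2$.

Until the end of the proof, $A$ is an algebra as in Theorem~\ref{thm:TAF}. The finite-dimensional part is handled by a result of Perera and R\o rdam, applied in a relative commutant in the manner of Elliott and R\o rdam (\cite[Lemma 2.2 and Proposition 2.3]{ER}).

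\begin{lemma}\label{lm:comm}
Let $(C_n)$ be a sequence of finite-dimensional sub-\Cs s of $A$, and let $c$ be the unit of $\mathbf C=\prod_\omega C_n\subseteq A_\omega$. There is a \sh{} $M_2\oplus M_3\to A_\omega\cap\mathbf C'$ that maps $1$ to $c$. The same conclusion holds when $\mathbf C$ is any finite-dimensional sub-\Cs{} of $A_\omega$.
\end{lemma}

\begin{proof}
Let $c_n$ be the unit of $C_n$. The algebra $c_nAc_n\cap C_n'$ is isomorphic to $\bigoplus_je_jAe_j$, where $e_j$ is a minimal projection in the $j$th simple summand of $C_n$. Each $e_jAe_j$ is unital, has real rank zero, and has no non-zero finite-dimensional representation. By \cite[Proposition 5.3]{PR} it therefore admits a unital \sh{} from $M_2\oplus M_3$. The resulting maps $M_2\oplus M_3\to c_nAc_n\cap C_n'$ prove the first claim. The second follows from the first and (F1).
\end{proof}

\begin{lemma}\label{lm:p}
There are non-zero finite-dimensional sub-\Cs s $B_n\subseteq A$, with units $p_n$, such that $p=(p_n)\in A_\omega$ and $\bB=\prod_\omega B_n$ have the following properties.
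\begin{enumerate}
\item $p\in F(A)$, and $pa\in\bB$ for all $a\in A$.
\item $m[1-p]\le[pe]$ in $V(A_\omega)$ for every natural number $m$ and every non-zero projection $e\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_1,e_2,\dots$ represent the equivalence classes of non-zero projections in $A$. As $A$ is simple, infinite-dimensional, and of real rank zero, there are non-zero projections $f_n\in A$ with $n[f_n]\le[e_i]$ for $i\le n$. Apply the definition of a tracially AF algebra to increasing finite sets with dense union, with $\ep=1/n$ and $a=f_n$. This gives algebras $B_n$ that satisfy (i). Moreover, for all $m$ and $e$,
$$(m+1)[1-p]\le[e]=[pe]+[(1-p)e]\le[pe]+[1-p].$$
The monoid $V(A)$ is cancellative because $A$ has stable rank one. So is $V(A_\omega)$, since projections and equivalences between them lift. This proves (ii).
\end{proof}

\noindent Fix $B_n$, $p_n$, $\bB$ and $p$ as in Lemma~\ref{lm:p}. The next lemma is the only place where nuclearity is used. It says that a finite set in $A$ is approximately a direct summand of an amplification of its own finite-dimensional part. Dilations of this kind go back to Kasparov \cite{Kas}. Their use in finding complements of approximately multiplicative maps is familiar from the work of Dadarlat and of Dadarlat and Eilers \cite{D1,DE}. We regard $M_N=M_N(\C)$ as a subalgebra of $M_N(A)$.

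\begin{lemma}\label{lm:dil}
Let $\cF=\cF^*$ be a finite set of unitaries in $A$, and let $\ep>0$. There are a finite-dimensional sub-\Cs{} $B\subseteq A$ with unit $r$, a unital \sh{} $\lambda\colon B\to M_N$, a column $v\in M_{N,1}(A)$ with $v^*v=1$, and elements $b_u\in B$, such that for all $u\in\cF$,
\begin{gather}
\|u-b_u-(1-r)u(1-r)\|<\ep,\label{eq:a}\\
\|\lambda(b_u)-vuv^*-(1-vv^*)\lambda(b_u)(1-vv^*)\|<\ep.\label{eq:b}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $1\in\cF$. Let $\pi_n\colon A\to B_n$ be compression by $p_n$ followed by a conditional expectation onto $B_n$. These maps are unital and completely positive, and $(\pi_n(a))$ represents $pa$. The map $a\mapsto pa$ is a unital \sh{} $A\to\bB$, which is injective because $A$ is simple.

Put $\delta=\ep^2/8$. By nuclearity there are unital completely positive maps $\alpha\colon A\to M_k$ and $\beta\colon M_k\to A$ with $\|\beta\alpha(u)-u\|<\delta$ for $u\in\cF$. We claim that there are unital completely positive maps $\alpha_n\colon B_n\to M_k$ with
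\begin{equation}\label{eq:c}
\lim_{n\to\omega}\alpha_n\pi_n(u)=\alpha(u),\qquad u\in\cF.
\end{equation}

For any unital \Cs{} $C$, the formula $\hat\gamma((c_{st}))=k^{-1}\sum_{s,t}\gamma(c_{st})_{st}$ gives a bijection from the completely positive maps $\gamma\colon C\to M_k$ onto the positive functionals on $M_k(C)$ (\cite[Proposition 1.5.14]{BO}). Let $X$ be the finite-dimensional real space of self-adjoint elements in $M_k(\mathrm{span}\,\cF)$. Let $K\subseteq X^*$ consist of the restrictions of the states on $M_k(A)$. Let $K_n\subseteq X^*$ consist of the restrictions of the functionals $\rho\circ(\id\otimes\pi_n)$, where $\rho$ is a state on $M_k(B_n)$.

These sets are compact and convex. Their support functions at $x\in X$ are the largest spectral values of $x$ and of $(\id\otimes\pi_n)(x)$, respectively. The latter converges to the former along $\omega$, because $M_k(A)\to M_k(\bB)$ is a unital embedding. The support functions are $1$-Lipschitz, so the convergence is uniform on the unit ball of $X$. Hence $K_n\to K$ in the Hausdorff metric. Since $\hat\alpha|_X\in K$, we obtain completely positive maps $\alpha_n$ that satisfy \eqref{eq:c}. In particular $\alpha_n(p_n)\to1$. Conjugation by $\alpha_n(p_n)^{-1/2}$ makes them unital for $\omega$-almost all $n$, and the claim follows.

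As $u=pu+(1-p)u(1-p)$ in $A_\omega$, we can now fix $n$ such that, with $B=B_n$, $r=p_n$ and $b_u=\pi_n(u)$, we have both \eqref{eq:a} and
$$\|\beta\alpha_n(b_u)-u\|<\delta,\qquad u\in\cF.$$

By Stinespring's theorem, $\alpha_n=S^*\lambda_0(\cdot)S$ for a unital \sh{} $\lambda_0\colon B\to M_d$ and an isometry $S\colon\C^k\to\C^d$. Let $(z_{ls})\in M_k(A)$ be the square root of the positive matrix $(\beta(e_{st}))$. Let $z\in M_{k^2,1}(A)$ have the entry $z_{ls}$ in position $(s,l)$. Then $\beta(y)=z^*(y\otimes1_k)z$ for $y\in M_k$. Put $\lambda=\lambda_0\otimes1_k$ and $v=(S\otimes1_k)z$. Then $v^*\lambda(b)v=\beta\alpha_n(b)$ for $b\in B$, and in particular $v^*v=1$.

Let $u\in\cF$ and put $T=\lambda(b_u)$. As $T$ is a contraction,
$$(Tv-vu)^*(Tv-vu)\le(u-v^*Tv)^*u+u^*(u-v^*Tv),$$
so $\|Tv-vu\|<\sqrt{2\delta}=\ep/2$. The same estimate for $u^*$ gives $\|v^*T-uv^*\|<\ep/2$. Now \eqref{eq:b} follows from the identity
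\[T-vuv^*-(1-vv^*)T(1-vv^*)=(Tv-vu)v^*+v(v^*T-uv^*)(1-vv^*).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TAF}]
Let $\cF=\cF^*$ be a finite set of unitaries in $A$ and let $\ep>0$. Take $B$, $r$, $\lambda$, $N$, $v$ and $b_u$ from Lemma~\ref{lm:dil}. We work in $A_\omega$ and put $q=1-p$. Since $q\in F(A)$, it commutes with $\cF$, with $B$, and with the entries of $v$.

We first construct rows $W_1,W_2\in M_{1,N}(A_\omega)$ such that
\begin{equation}\label{eq:W}
W_i^*W_k=\delta_{ik}\,q1_N,\qquad prW_i=W_i,\qquad bW_i=W_i\lambda(b)\quad(b\in B).
\end{equation}
Let $e^j_{st}$ be matrix units for the simple summands of $B$. Let $m_j$ be the multiplicity of the $j$th summand in $\Lambda=\lambda\oplus\lambda$. Choose an orthonormal basis $\xi_{jsl}$, $1\le l\le m_j$, of $\C^{2N}$ with $\Lambda(e^j_{ts})\xi_{jsl}=\xi_{jtl}$. By Lemma~\ref{lm:p}~(ii) there are partial isometries $w_{jl}\in A_\omega$, $1\le l\le m_j$, with $w_{jl}^*w_{jl}=q$ and with pairwise orthogonal range projections below $pe^j_{11}$. Put
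$$W=\sum_{j,s,l}e^j_{s1}w_{jl}\,\xi_{jsl}^*\in M_{1,2N}(A_\omega).$$
Then $W^*W=q1_{2N}$ and $prW=W$. Both $e^j_{ts}W$ and $W\Lambda(e^j_{ts})$ are equal to $\sum_le^j_{t1}w_{jl}\xi_{jsl}^*$. Writing $W=(W_1,W_2)$ gives \eqref{eq:W}. In particular, $g=WW^*$ is a subprojection of $pr$ that commutes with $B$.

Put
$$s_0=q,\qquad s_i=W_iv,\qquad t_i=W_i(1-vv^*),\qquad i=1,2.$$
By \eqref{eq:W},
$$s_i^*s_k=\delta_{ik}q,\qquad t_i^*t_k=\delta_{ik}q(1-vv^*),\qquad s_i^*t_k=0$$
for all admissible indices. The unit of $A_\omega$ is the orthogonal sum of the projections
$$g_1=\sum_{i=0}^2s_is_i^*,\qquad g_2=\sum_{i=1}^2t_it_i^*,\qquad g_3=pr-g,\qquad g_4=p(1-r),$$
because $g_1+g_2=q+g$.

Let $u\in\cF$. By \eqref{eq:a}, the element $u=qu+pu$ is within $\ep$ of
$$qu+gb_u+g_3b_u+g_4ug_4.$$
By \eqref{eq:W} we have $gb_u=W\Lambda(b_u)W^*$. Applying \eqref{eq:b} to each of the two diagonal blocks of $\Lambda(b_u)$, we see that $u$ is within $2\ep$ of
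$$u'=\sum_{i=0}^2s_ius_i^*+\sum_{i=1}^2t_i\lambda(b_u)t_i^*+g_3b_u+g_4ug_4.$$
The four terms of $u'$ lie in the corners of $A_\omega$ given by $g_1$, $g_2$, $g_3$ and $g_4$, respectively. For each $j$ we shall find a \sh{} $\mu_j\colon M_2\oplus M_3\to A_\omega$ with $\mu_j(1)=g_j$, independent of $u$, whose image commutes with the $j$th term.

The elements $s_ks_l^*$ satisfy the relations of $3\times3$ matrix units. The product of $s_ks_l^*$ with the first term, in either order, is $s_kus_l^*$. Let $\mu_1$ be the corresponding map, which vanishes on $M_2$. In the same way the elements $t_kt_l^*$ satisfy the relations of $2\times2$ matrix units and commute with the second term. They define $\mu_2$, which vanishes on $M_3$.

The third term belongs to the finite-dimensional \Cs{} $g_3B$, whose unit is $g_3$. Lemma~\ref{lm:comm} therefore provides $\mu_3$. Finally, $g_4$ and $g_4ug_4$ belong to $\bB$ by Lemma~\ref{lm:p}~(i). Lemma~\ref{lm:comm} gives a \sh{} $\nu\colon M_2\oplus M_3\to A_\omega\cap\bB'$ with $\nu(1)=p$, and we put $\mu_4=g_4\nu(\cdot)$.

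The sum $\mu=\mu_1+\mu_2+\mu_3+\mu_4$ is a unital \sh{} whose image commutes with each $u'$. Thus $\|[\mu(x),u]\|\le4\ep\|x\|$ for all $x$ and all $u\in\cF$. By (F1), $A$ is approximately divisible.
\end{proof}

\noindent A tracial state $\tau$ on a separable unital \Cs{} is \emph{quasidiagonal} if there are unital completely positive maps $\psi_n$ into matrix algebras, asymptotically multiplicative in norm, with $\mathrm{tr}\circ\psi_n\to\tau$ pointwise.

\begin{corollary}\label{cor:TW}
Let $A$ be an infinite-dimensional, simple, separable, unital, nuclear \Cs{} of real rank zero, all of whose tracial states are quasidiagonal. Then $A$ is approximately divisible if and only if it is $\cZ$-stable.
\end{corollary}

\begin{proof}
One implication is \cite[Theorem 2.3]{TW2}. Suppose that $A$ is $\cZ$-stable.

If $A$ has no tracial state, then $A\cong A\otimes\cO_\infty$ by \cite[Theorem 5.2]{R2}. Since $\cO_\infty$ contains $M_2\oplus M_3$ unitally, $A$ is approximately divisible by (F3).

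Otherwise $A$ is finite. A finite, simple, separable, unital, nuclear, $\cZ$-stable \Cs{} whose tracial states are quasidiagonal has decomposition rank at most one (\cite[Theorem B]{CETWW}). A simple, separable, unital, $\cZ$-stable \Cs{} with real rank zero and finite decomposition rank is tracially AF \cite{W1}. Theorem~\ref{thm:TAF} therefore applies.
\end{proof}

\section{Spectral gap and central sequences in tensor products}\label{sec:gap}

We now turn to the non-nuclear case. It matters in the definition below that both sides of the inequality are Hermitian forms in $x$, since this is what allows coefficients in another \Cs.

\begin{definition}
A state $\varphi$ on a unital \Cs{} $A$ has \emph{spectral gap} if there are a finite set $\cG\subseteq A$ and a constant $C$ such that
\begin{equation}\label{eq:gap}
\varphi(x^*x)-|\varphi(x)|^2\le C\sum_{a\in\cG}\varphi([x,a]^*[x,a]),\qquad x\in A.
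\end{equation}
\end{definition}

\begin{proposition}\label{prop:retract}
Let $A$ and $B$ be separable unital \Cs s, and suppose that $A$ has a state with spectral gap. Then the canonical map $F(B)\to F(A\otimes B)$ has a left inverse that is a unital \sh. In particular, the following statements hold.
\begin{enumerate}
\item $A\otimes B$ is approximately divisible if and only if $B$ is.
\item $A\otimes B$ absorbs a given strongly self-absorbing \Cs{} if and only if $B$ does.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi$, $\cG$ and $C$ be as in \eqref{eq:gap}, and let $E=\varphi\otimes\id\colon A\otimes B\to B$ be the slice map. The sesquilinear form
$$Q(x,y)=C\sum_{a\in\cG}\varphi([x,a]^*[y,a])-\varphi(x^*y)+\overline{\varphi(x)}\varphi(y)$$
on $A$ is positive semidefinite. Hence $\sum_{i,j}Q(x_i,x_j)b_i^*b_j\ge0$ for every finite sum $x=\sum_ix_i\otimes b_i$. Together with the Schwarz inequality this says that
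\begin{equation}\label{eq:cgap}
0\le E(x^*x)-E(x)^*E(x)\le C\sum_{a\in\cG}E\big([x,a\otimes1]^*[x,a\otimes1]\big).
\end{equation}
By continuity \eqref{eq:cgap} holds for all $x\in A\otimes B$.

Let $E_\omega\colon(A\otimes B)_\omega\to B_\omega$ be the induced unital completely positive map. If $x\in F(A\otimes B)$, then \eqref{eq:cgap}, applied to $x$ and to $x^*$, shows that $x$ is in the multiplicative domain of $E_\omega$. Also, $E_\omega(x)$ commutes with $B$, because $E$ is a $B$-bimodule map. Thus $E_\omega$ restricts to a unital \sh{} $F(A\otimes B)\to F(B)$. It is a left inverse of the canonical map since $E(1\otimes b)=b$. Statement (i) is immediate, and (ii) follows from (F3).
\end{proof}

\noindent Let $g_1,g_2$ be free generators of the free group $\FF_2$. Let $R=C^*_r(\FF_2)$, with its canonical trace $\tau$, and identify group elements with the corresponding unitaries in $R$. The next lemma is a quadratic version of estimates of Niu and Wang (\cite[Section 2]{NW}). The passage to the pointwise norm in the proof is taken from there.

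\begin{lemma}\label{lm:gap}
Let $H$ be a Hilbert space, and let $\rho$ be a unital \sh{} from a \Cs{} $A$ into the adjointable operators on the Hilbert $R$-module $R\oplus(H\otimes R)$. Suppose that there are $a_1,a_2\in A$ and contractions $t_1,t_2$ on $H$ with
$$\rho(a_i)=g_i\oplus(t_i\otimes1),\qquad i=1,2.$$
Put $\Omega=1\oplus0$. Then the state $\varphi(x)=\tau(\langle\Omega,\rho(x)\Omega\rangle)$ satisfies \eqref{eq:gap} with $C=2$ and $\cG=\{a_1,a_1^*,a_2,a_2^*\}$.
\end{lemma}

\begin{proof}
Kesten's theorem \cite{Kes} says that $g_1+g_1^{-1}+g_2+g_2^{-1}$ has norm $2\sqrt3$ in $R$. Since $4-2\sqrt3>1/2$, it follows that
\begin{equation}\label{eq:kesten}
\|\eta\|^2\le2\sum_{i=1}^2\|\sigma(g_i)\eta-\eta\|^2
\end{equation}
for each unitary representation $\sigma$ of $\FF_2$ that is weakly contained in the regular representation, and for each vector $\eta$.

The completion of the module with respect to $\tau(\langle\cdot,\cdot\rangle)$ is $\ell^2(\FF_2)\oplus\ell^2(\FF_2,H)$. Let $x\in A$, and write $\rho(x)\Omega=\xi\oplus\eta$. Let $\xi^\circ$ be the restriction of $\xi$ to $\FF_2\setminus\{1\}$. Then
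\begin{equation}\label{eq:var}
\varphi(x^*x)-|\varphi(x)|^2=\|\xi^\circ\|^2+\|\eta\|^2.
\end{equation}
Let $(a,g,t)$ be one of the four triples $(a_i,g_i,t_i)$ and $(a_i^*,g_i^{-1},t_i^*)$. We have $\rho(a)\Omega=\Omega g$, and $\rho(x)$ is a right $R$-module map. Therefore
\begin{equation}\label{eq:com}
\varphi([x,a]^*[x,a])=\|\xi g-g\xi\|^2+\|\eta g-t\eta\|^2.
\end{equation}

The centraliser of a non-trivial element of $\FF_2$ is cyclic, and hence amenable. The conjugation representation on $\ell^2(\FF_2\setminus\{1\})$ is therefore weakly contained in the regular representation, and \eqref{eq:kesten} gives
\begin{equation}\label{eq:xi}
\|\xi^\circ\|^2\le2\sum_{i=1}^2\|\xi g_i-g_i\xi\|^2.
\end{equation}

Define $f\in\ell^2(\FF_2)$ by $f(h)=\|\eta(h)\|$. Because $t$ is a contraction,
$$(fg-f)(h)\le\|(\eta g-t\eta)(h)\|,\qquad h\in\FF_2.$$
Thus $\|(fg-f)_+\|\le\|\eta g-t\eta\|$. The negative part of $fg-f$ is a right translate of the positive part of $fg^{-1}-f$. Applying \eqref{eq:kesten} to the right regular representation, we get
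\begin{equation}\label{eq:eta}
\|\eta\|^2\le2\sum_{i=1}^2\|fg_i-f\|^2\le2\sum_{i=1}^2\big(\|\eta g_i-t_i\eta\|^2+\|\eta g_i^{-1}-t_i^*\eta\|^2\big).
\end{equation}
Add \eqref{eq:xi} and \eqref{eq:eta}, and use \eqref{eq:var} and \eqref{eq:com}.
\end{proof}

\section{Exact counterexamples}\label{sec:ex}

We apply Lemma~\ref{lm:gap} to two known constructions of simple \Cs s.

The first is due to Dadarlat \cite{D2}, and it is the one studied by Niu and Wang. By Eckhardt's appendix to \cite{NW} there are a separable, unital, exact, residually finite-dimensional \Cs{} $D$ and a surjective \sh{} $\theta\colon D\to R$. Choose a separating sequence of unital representations $\pi_i\colon D\to M_{n_i}$ in which each term occurs infinitely often. Put $k_1=1$ and $k_{i+1}=(n_i+1)k_i$. Let $A_1$ be the inductive limit of the algebras $M_{k_i}(D)$ with the connecting maps
$$x\mapsto\mathrm{diag}\big(x,(\id\otimes\pi_i)(x)\big),$$
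where the second block is a scalar matrix. The algebra $A_1$ is simple, separable, unital and exact (see \cite[Section 2.1]{NW}). By induction, for $j>i$ the image of $x\in M_{k_i}(D)$ in $M_{k_j}(D)$ has the form
\begin{equation}\label{eq:form}
\mathrm{diag}(x,\pi_{ij}(x)),
\end{equation}
where $\pi_{ij}\colon M_{k_i}(D)\to M_{k_j-k_i}(\C)$ is a unital \sh.

The second construction is due to Kumjian \cite{Kum}. Let $\pi$ be a faithful unital representation of $R$ on a separable Hilbert space $K$ whose image contains no non-zero compact operator. Give the Hilbert $R$-module $X=K\otimes R$ the left action $\pi\otimes1$. Let $A_2$ be the Toeplitz algebra of $X$, that is, the \Cs{} generated by $R$ and the creation operators on the Fock module $\bigoplus_{n\ge0}X^{\otimes n}$. It is separable and unital. Kumjian proved that it coincides with the Cuntz--Pimsner algebra of $X$, and that it is simple and purely infinite. It is exact because $R$ is exact \cite{DS}.

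\begin{proposition}\label{prop:ex}
Each of $A_1$ and $A_2$ has a state with spectral gap.
\end{proposition}

\begin{proof}
Choose contractions $a_1,a_2\in D\subseteq A_1$ with $\theta(a_i)=g_i$. The states $(x_{st})\mapsto\tau(\theta(x_{11}))$ on the algebras $M_{k_j}(D)$ are compatible, and so they define a state $\varphi$ on $A_1$. Let $M_{k_j}(D)$ act through $\theta$ on $R^{k_j}=R\oplus(\C^{k_j-1}\otimes R)$. By \eqref{eq:form} this action satisfies the hypothesis of Lemma~\ref{lm:gap}. Thus \eqref{eq:gap} holds on every $M_{k_j}(D)$, with $C$ and $\cG$ independent of $j$. By continuity it holds on $A_1$.

For $n\ge1$ the module $X^{\otimes n}$ is isomorphic to $K^{\otimes n}\otimes R$, with $R$ acting on the left through $\pi$ on the first tensor factor. The Fock module is therefore $R\oplus(H\otimes R)$, where $H=\bigoplus_{n\ge1}K^{\otimes n}$. The element $g_i\in R\subseteq A_2$ acts as $g_i\oplus(t_i\otimes1)$ for a unitary $t_i$ on $H$. Lemma~\ref{lm:gap} applies again.
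\end{proof}

\begin{lemma}\label{lm:A1Z}
The \Cs{} $A_1\otimes\cZ$ is tracially AF.
\end{lemma}

\begin{proof}
The scalar matrix algebras $M_{k_j}(\C)$ generate a unital infinite-dimensional UHF-subalgebra $U$ of $A_1$. It is enough to verify the definition for a finite set $\cF\subseteq M_{k_i}(D)\otimes\cZ$ and a non-zero positive contraction $a\in A_1\otimes\cZ$.

For $j>i$ let $p_j\in U$ be the unit of the second block in \eqref{eq:form}. Then $p_j\otimes1$ commutes with $\cF$, and $(p_j\otimes1)\cF$ is contained in $p_jUp_j\otimes\cZ$. This algebra is isomorphic to the UHF-algebra $p_jUp_j$ by \cite{JS}. Hence $(p_j\otimes1)\cF$ is arbitrarily close to a finite-dimensional sub-\Cs{} with unit $p_j\otimes1$.

Every tracial state $\sigma$ on $A_1\otimes\cZ$ takes the value $k_i/k_j$ on $(1-p_j)\otimes1$. By simplicity and compactness, the numbers $\sigma(a)$ are bounded away from zero. Thus $k_i/k_j<\sigma(a)$ for all $\sigma$ when $j$ is large. Simple, unital, exact, $\cZ$-stable \Cs s have strict comparison of positive elements with respect to tracial states (\cite[Corollary 4.6]{R2}). It follows that $(1-p_j)\otimes1$ is Cuntz subequivalent to $a$, and so it is equivalent to a projection in the hereditary sub-\Cs{} generated by $a$.
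\end{proof}

\begin{theorem}\label{thm:ex}
Let $U$ be an infinite-dimensional UHF-algebra. The three \Cs s below are simple, separable, unital, exact, $\cZ$-stable, and of real rank zero.
\begin{enumerate}
\item $A_1\otimes\cZ$ is tracially AF and is not approximately divisible.
\item $A_2\otimes\cZ$ is purely infinite and is not approximately divisible.
\item $A_2\otimes U$ is purely infinite and approximately divisible, but it does not absorb $\cO_\infty$.
\end{enumerate}
In particular, Questions~\ref{q2} and \ref{q3} have negative answers.
\end{theorem}

\begin{proof}
Simplicity and exactness pass to minimal tensor products, and both $\cZ$ and $U$ are $\cZ$-stable \cite{JS}. The first algebra is tracially AF by Lemma~\ref{lm:A1Z}, and so it has real rank zero. The other two are purely infinite by \cite[Corollary 5.1]{R2}, being exact, $\cZ$-stable and traceless. They have real rank zero by Zhang's theorem \cite{Zh}.

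Since $\cZ$ has no non-trivial projections, it is not approximately divisible. By Propositions~\ref{prop:retract} and \ref{prop:ex}, neither is $A_1\otimes\cZ$ or $A_2\otimes\cZ$. The algebra $U$ is approximately divisible and, having a tracial state, does not absorb $\cO_\infty$. The same two propositions transfer both statements to $A_2\otimes U$.
\end{proof}

\noindent If $U$ is of infinite type, then the algebra in (iii) absorbs $U$. More generally, for each strongly self-absorbing \Cs{} $\cD$, the purely infinite simple algebra $A_2\otimes\cD$ absorbs exactly those strongly self-absorbing \Cs s that $\cD$ absorbs.

By Theorem~\ref{thm:crit}, what is left of Question~\ref{q1} can be stated as follows.

\begin{problem}
Let $A$ be a simple, separable, unital, nuclear, $\cZ$-stable \Cs{} of real rank zero. Must $F(A)$ contain a full projection with full complement?
\end{problem}

\noindent By Corollary~\ref{cor:TW}, a counterexample would carry a faithful tracial state that is not quasidiagonal. By \cite{TWW} it would then also be a separable nuclear \Cs{} that fails the UCT.

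\end{document}
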